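\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}\newcommand{\q}{\mathfrak{q}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\ag}{\mathfrak{a}}\newcommand{\bg}{\mathfrak{b}}\newcommand{\kg}{\mathfrak{k}}
\newcommand{\slg}{\mathfrak{sl}}\newcommand{\sog}{\mathfrak{so}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\Ac}{\mathcal{A}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}\newcommand{\scal}{\operatorname{sc}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\PSL}{\mathrm{PSL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

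\title[De Sitter solutions on Lie groups]{De Sitter solutions of type II supergravity on Lie groups: on the
number of sources and the dimension of spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 83E50; Secondary: 53C30, 22E25, 83E30. \\
{\it Key words and phrases.} de Sitter solution, group manifold, orientifold, Ricci tensor, variety of Lie
algebras.}

\begin{document}

\begin{abstract}
We study solutions of type II supergravity on the product of a de Sitter spacetime and a compact quotient of a Lie
group, with left invariant fields and smeared orientifold planes and D-branes. Andriot, Horer and Marconnet
conjectured that no such solution has only two intersecting sets of sources. We disprove this by constructing a
curve of four-dimensional de Sitter solutions on a compact quotient of $\PSL(2,\RR)\times\PSL(2,\RR)$, with one set
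of O6-planes and one set of D6-branes.

The conjecture had been used to argue against de Sitter solutions in dimensions five and six. We prove that on Lie
groups, with mutually supersymmetric sources, there are indeed none. We also prove Andriot's conjecture on a single
set of sources, except for O6-planes on three semisimple Lie algebras. For these two results we rewrite the field
equations as one equation for the Ricci tensor of a second Lie bracket, and take its trace over abelian ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Compact quotients of Lie groups are the standard testing ground for the question of whether type II supergravity
can be compactified to a de Sitter spacetime. When all fields are left invariant and the sources are smeared, the
field equations become a finite system of polynomial equations on a Lie algebra. This paper is concerned with how
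many sources are needed for that system to have a solution with positive cosmological constant, and with the
spacetime dimensions in which this can happen.

\subsection{De Sitter solutions and their sources}
Let $D$ be the dimension of spacetime and let $\g$ be a unimodular metric Lie algebra of dimension $10-D$. The
fields are a $3$-form $H$ and a form $F$ of mixed degree on $\g$. The sources are orientifold planes O$p$ and
branes D$p$, and those which are parallel to each other make up a {\it set}. Precise definitions are given in
Section \ref{eqs}.

By the theorem of J. Maldacena and C. Nu\~nez \cite{MN}, a de Sitter solution needs orientifold planes. Examples
with $D=4$ were found in \cite{CK, FPRW, DKV, DH}, and many more in the systematic numerical search of D. Andriot,
L. Horer and P. Marconnet \cite{AHM}. All the known ones have at least three sets of sources (see
\cite[Section 3.1.1]{A3} for the situation in 2026), and the following has been conjectured.
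\begin{itemize}
\item[(C1)] There is no de Sitter solution with a single set of sources \cite[Conjecture 1]{A2}.
\item[(C4)] There is no de Sitter solution with two intersecting sets of sources \cite[Conjecture 4]{AHM}.
\end{itemize}
Two consequences have been drawn from these statements. The sources of a de Sitter solution with $D=4$ would
preserve at most four supercharges \cite{AHM}, and there would be no solution with $D=5$ or $6$ whose sources
preserve some supersymmetry \cite{AH}. Our main result is that (C4) is false.

\begin{theorem}\label{main}
There exists a curve of pairwise non-homothetic de Sitter solutions of massive type {\rm IIA} supergravity with
$D=4$ and $\g\simeq\slg(2,\RR)\oplus\slg(2,\RR)$, having exactly two sets of sources, one of {\rm O6}-planes and
one of {\rm D6}-branes. These solutions are defined on a compact quotient of $\PSL(2,\RR)\times\PSL(2,\RR)$, in
which both sets wrap closed submanifolds.
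\end{theorem}

The two sets have four Neumann--Dirichlet directions, so they preserve eight supercharges, and the first of the
above consequences fails too. The theorem is a statement about the supergravity equations with smeared sources,
which is the setting of \cite{A2, AHM}. We claim nothing about flux quantization or about the size of string
corrections. As predicted by \cite[Conjecture 2]{A2}, the solutions are unstable (see Remark \ref{unstable}).

\subsection{Varying the Lie bracket}
We keep the inner product fixed and treat the Lie bracket as an unknown, as in \cite{L} for Ricci curvature
problems on nilpotent Lie groups and in \cite{AHM} for the present equations. The brackets and fluxes in Theorem
\ref{main} belong to the $\mathbb{Z}_2\times\mathbb{Z}_2$-invariant family of \cite{DKV, DH}, which in general has
four sets of sources. We require two of them to be absent and let the structure constants degenerate with
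different weights. The rescaled equations have a limit that can be solved by hand, and the implicit function
theorem does the rest. The curve approaches a Minkowski limit, a feature of other de Sitter solutions studied in
\cite{J}. No numerical computation enters the proof.

\subsection{Dimensions five and six}
Obstructions for $D>4$ were first obtained by T. Van Riet \cite{V}. D. Andriot and L. Horer \cite{AH} excluded
$D\geq 7$ on arbitrary compact manifolds, and left several cases open for $D=5,6$. Although (C4) is no longer
available, we can settle these cases for Lie groups.

\begin{theorem}\label{high}
There is no de Sitter solution on a Lie group with $D=5$ or $D=6$ and mutually supersymmetric sets of sources.
\end{theorem}

\subsection{Parallel sources}
For $D=4$ it is known that a counterexample to (C1) must have $p\in\{4,5,6\}$, negative scalar curvature,
$F_{6-p}\ne 0$, and a certain ratio of curvature terms strictly between $0$ and $1$ (see \cite{AB, A1, A2}). We
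remove $p=4$ and $p=5$ completely, and $p=6$ for every non-semisimple Lie algebra.

\begin{theorem}\label{par}
If a de Sitter solution with $D=4$ has a single set of sources, then $p=6$ and $\g$ is isomorphic to $\sog(4)$,
$\sog(3,1)$ or $\sog(2,2)$. In particular, {\rm (C1)} holds for all solvmanifolds.
\end{theorem}

We have not been able to decide (C1) in these three remaining cases.

\section{The field equations on a Lie algebra}\label{eqs}

Let $4\leq D\leq 6$ and let $(\g,\la\cdot,\cdot\ra)$ be a unimodular metric Lie algebra of dimension $n=10-D$, with
Chevalley--Eilenberg differential $d$. We identify vectors with covectors. The monomials in an orthonormal basis
are taken to be an orthonormal basis of $\Lambda\g^*$. For $\omega\in\Lambda\g^*$ we put
$$
\omega^2(x,y)=\la\iota_x\omega,\iota_y\omega\ra, \qquad x,y\in\g,
$$
and for a subspace $W$ we write $\Pi_W(x,y)$ for the inner product of the orthogonal projections of $x$ and $y$ on
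$W$.

The fields are $H\in\Lambda^3\g^*$ and $F=\sum F_k$, $F_k\in\Lambda^k\g^*$, with $k$ even in type IIA and odd in
type IIB. A {\it set of sources} consists of its transverse space $W_I\subset\g$, of dimension $9-p_I$, a unit
volume form $\nu_I$ of $W_I$, and a number $T_I\ne 0$. It is a set of O$p_I$-planes if $T_I>0$ and of D$p_I$-branes
if $T_I<0$. As in \cite{A2, AHM}, the $W_I$ are pairwise distinct and are spanned by elements of one orthonormal
basis, and $d\nu_I=0$. The sets are {\it mutually supersymmetric} if, for all $I,J$, the number of basis vectors
lying in exactly one of $W_I,W_J$ is divisible by four.

Let $\sigma_I$ be the map equal to $-1$ on $W_I$ and to $1$ on $W_I^\perp$. Each set with $T_I>0$ imposes the {\it
orientifold projection}:
\begin{itemize}
\item[(O)] $\sigma_I$ is an automorphism of $\g$, $\sigma_I^*H=-H$, and every monomial of $F$ with $i$ factors in
$W_I^\perp$ and $j$ factors in $W_I$ satisfies $i+\dim W_I-j=3$.
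\end{itemize}
The last condition is the list $F_{6-p}^{(0)},F_{8-p}^{(1)},F_{10-p}^{(2)},F_{12-p}^{(3)}$ of allowed fluxes in
\cite[Section 2.1]{A2}.

\begin{definition}\label{sol}
The above data form a {\it solution} with constant $\lambda\in\RR$ if (O) holds and
\begin{gather}
dH=0, \qquad dF-H\wedge F=\sum T_I\nu_I, \label{bianchi}\\
(d-H\wedge)^*F=0, \qquad \la H,d\beta\ra+\la F,\beta\wedge F\ra=0 \quad\forall\,\beta\in\Lambda^2\g^*,
\label{flux}\\
2\ric=H^2+F^2+\lambda\la\cdot,\cdot\ra-\sum T_I\Pi_{W_I}, \label{einstein}\\
2\lambda=\sum T_I-|F|^2, \label{mn}\\
8\lambda=\sum(7-p_I)T_I-2|H|^2+\sum(1-k)|F_k|^2. \label{ext}
\end{gather}
It is a {\it de Sitter solution} if $\lambda>0$.
\end{definition}

These are the ten-dimensional Bianchi identities and equations of motion (see \cite[Section 2.2]{A2} and
\cite[(2.5)--(2.15)]{AH}). The spacetime factor has scalar curvature $D\lambda/2$. In the notation of those papers,
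our $F$ is $g_sF$ and $T_I=g_sT_{10}^I/(p_I+1)$, and the sign $\varepsilon_p$ has been absorbed in $\nu_I$. By
taking the trace of (\ref{einstein}) and using (\ref{mn}), we see that (\ref{ext}) is equivalent to the dilaton
equation
\begin{equation}\label{dilaton}
D\lambda+2\scal+\sum T_I-|H|^2=0.
\end{equation}
Formulas for the Ricci tensor $\ric$ and the scalar curvature $\scal$ are recalled in Appendix \ref{app}.

\section{Solutions with two sets of sources}\label{two}

\subsection{A family of Lie brackets}
Fix an orthonormal basis $e^1,e^2,e^3,f^1,f^2,f^3$. In this section $(i,j,k)$ is always a cyclic permutation of
$(1,2,3)$, and wedge signs between basis elements are omitted. For real numbers $\theta_1,\theta_2,\theta_3$ and
$s_0,\dots,s_3$ define
\begin{equation}\label{mc}
de^i=\theta_i(s_i\,e^je^k+s_0\,f^jf^k), \qquad df^i=\theta_i(s_k\,e^jf^k+s_j\,f^je^k).
\end{equation}
Put $\omega_i=e^if^i$ and $\gamma_i=\theta_j\omega_k+\theta_k\omega_j$. Then
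\begin{equation}\label{d2}
\begin{aligned}
d(e^je^k)&=s_0\,f^i\wedge\gamma_i, &\qquad d(f^jf^k)&=-s_i\,f^i\wedge\gamma_i,\\
d(e^jf^k)&=-s_j\,e^i\wedge\gamma_i, & d(f^je^k)&=s_k\,e^i\wedge\gamma_i.
\end{aligned}
\end{equation}
Hence $d^2=0$, and (\ref{mc}) defines a unimodular Lie algebra $\g$. The $3$-forms $\rho_0=f^1f^2f^3$ and
$\rho_i=f^ie^je^k$ are closed, their products with the $\omega_l$ vanish, and
\begin{equation}\label{domega}
d\omega_i=\theta_i(s_0\rho_0+s_i\rho_i-s_j\rho_j-s_k\rho_k).
\end{equation}
Changing the signs of $f^1,f^2,f^3$, or those of $e^j,f^j,e^k,f^k$, is an automorphism of $\g$. The Ricci tensor is
therefore diagonal, and (\ref{ricci}) gives
\begin{equation}\label{ricfam}
\begin{aligned}
2\ric(e^i,e^i)&=\theta_i^2(s_0^2+s_i^2)-(\theta_js_j-\theta_ks_k)^2-(\theta_js_k-\theta_ks_j)^2,\\
2\ric(f^i,f^i)&=\theta_i^2(s_j^2+s_k^2)-(\theta_js_0-\theta_ks_i)^2-(\theta_js_i-\theta_ks_0)^2.
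\end{aligned}
\end{equation}

\subsection{Reduction to six equations}
Given real numbers $a,b,c,r,\eta,\zeta$, we take
$$
(s_0,s_1,s_2,s_3)=(a,c,c,b), \qquad (\theta_1,\theta_2,\theta_3)=(1,1,r),
$$
and abbreviate
$$
x=rc, \qquad \varphi=a\eta-b\zeta, \qquad \psi=\frac{r(a\eta+b\zeta)}{1+2x^2}, \qquad u=x\psi.
$$
The fields are
$$
H=\eta\rho_0+u(\rho_1+\rho_2)+\zeta\rho_3, \qquad F=1-\varphi(\omega_1+\omega_2)-\psi\omega_3,
$$
and the two sets of sources are
$$
\begin{array}{lll}
W_0=\operatorname{span}(f^1,f^2,f^3), & \quad\nu_0=-\rho_0, & \quad T_0=\eta+a(2\varphi+r\psi),\\[2pt]
W_1=\operatorname{span}(e^1,e^2,f^3), & \quad\nu_1=\rho_3, & \quad T_1=-\zeta+b(2\varphi-r\psi).
\end{array}
$$
Any other convention for the orientations of $W_0$ and $W_1$ is met by replacing $f^1$ or $e^1$ with its negative.

\begin{proposition}\label{reduction}
Assume that $T_0>0>T_1$ and
\begin{align}
3\lambda&=1-\eta^2-\zeta^2-2u^2, \label{r1}\\
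\lambda&=x^2+u^2-2x(a+b), \label{r2}\\
\lambda&=r^2(a^2+b^2)-\psi^2-2u^2, \label{r3}\\
2\lambda&=(a-b)^2-\varphi^2-x^2-u^2, \label{r4}\\
\lambda+T_0&=\eta^2+r^2a^2+2a(a-b)-4xa, \label{r5}\\
\lambda+T_1&=\zeta^2+r^2b^2-2b(a-b)-4xb. \label{r6}
\end{align}
Then the above data form a solution with $D=4$ and constant $\lambda$.
\end{proposition}

\begin{proof}
Condition (O) for $W_0$ is clear. We have $dH=0$ and $H\wedge F_2=0$, and by (\ref{domega}),
\begin{align*}
H-dF_2&=\big(\eta+a(2\varphi+r\psi)\big)\rho_0+(u-x\psi)(\rho_1+\rho_2)+\big(\zeta+b(r\psi-2\varphi)\big)\rho_3\\
&=-T_0\nu_0-T_1\nu_1.
\end{align*}
This is (\ref{bianchi}).

By (\ref{mc}), the $\omega_i$ are orthogonal to all exact $2$-forms, which gives the first equation in
(\ref{flux}). The second one reads $\la H,d\beta\ra=-\la F_2,\beta\ra$. Both sides vanish for the twelve monomials
$\beta$ in (\ref{d2}). For $\beta=\omega_i$ it follows from
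$$
\la H,d\omega_1\ra=\la H,d\omega_2\ra=a\eta-b\zeta=\varphi, \qquad \la H,d\omega_3\ra=r(a\eta+b\zeta)-2xu=\psi.
$$

We now add (\ref{r5}) and (\ref{r6}), and substitute (\ref{r1})--(\ref{r4}). The result is
\begin{equation}\label{sumT}
T_0+T_1=1+2\varphi^2+\psi^2+2\lambda,
\end{equation}
which is (\ref{mn}). The difference of (\ref{ext}) and (\ref{mn}) is $6\lambda=2-2|H|^2$, and this is (\ref{r1}).

Finally, both sides of (\ref{einstein}) are diagonal. By (\ref{ricfam}), its entries at $e^1$ (or $e^2$), $f^1$ (or
$f^2$), $e^3$ and $f^3$ are
\begin{align*}
a^2-b^2-r^2b^2-x^2+4xb&=u^2+\zeta^2+\varphi^2+\lambda-T_1,\\
b^2-a^2-r^2a^2-x^2+4xa&=u^2+\eta^2+\varphi^2+\lambda-T_0,\\
r^2(a^2+b^2)&=2u^2+\psi^2+\lambda,\\
2x^2-2(a-b)^2&=\eta^2+\zeta^2+\psi^2+\lambda-T_0-T_1.
\end{align*}
After eliminating $\varphi^2$ by means of (\ref{r4}), the first two become (\ref{r6}) and (\ref{r5}). The third is
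(\ref{r3}). By (\ref{sumT}) and (\ref{r1}), the right hand side of the fourth equals $-4\lambda-2u^2-2\varphi^2$,
so it is (\ref{r4}).
\end{proof}

\subsection{The degeneration}

\begin{proposition}\label{curve}
For every sufficiently small $t>0$, equations {\rm (\ref{r1})--(\ref{r6})} have a solution with $\lambda=t^2$,
depending analytically on $t$, such that $a,b,r>0>c$ and
$$
T_0=\frac{2}{7t}+O(1), \qquad T_1=-t+O(t^2).
$$
\end{proposition}

\begin{proof}
We introduce new unknowns $(A,B,X,R,Z,L)$, with $A,R>0$, by
\begin{gather*}
a=\sqrt{A/t}, \qquad b=t^2Ba, \qquad x=t^3Xa, \qquad r=R/a, \\
\zeta=tZ, \qquad \eta=1-t^2B-t^3(L-BZ),
\end{gather*}
and we set $c=x/r$ and $\lambda=t^2$. Then
\begin{gather*}
ab=tAB, \qquad xa=t^2AX, \qquad xb=t^4ABX, \qquad x^2=t^5AX^2, \qquad rb=t^2RB,\\
a-b-\varphi=t^3La, \qquad a-b+\varphi=(2-2t^2B-t^3L)a, \\
\psi=\frac{R(\eta+t^3BZ)}{1+2t^5AX^2}=R-t^2RB+O(t^3), \qquad u^2=O(t^5).
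\end{gather*}
Here $O(t^m)$ denotes $t^m$ times a function of $(t,A,B,X,R,Z,L)$ which is analytic near $t=0$. Inserting the
definitions of $T_0$ and $T_1$, we write (\ref{r5}) and (\ref{r6}) as
\begin{align*}
\lambda&=\eta(\eta-1)+ra(ra-\psi)+2a(a-b-\varphi)-4xa,\\
\lambda&=\zeta(\zeta+1)+rb(rb+\psi)-2b(a-b+\varphi)-4xb.
\end{align*}
We divide (\ref{r1})--(\ref{r5}) by $t^2$ and (\ref{r6}) by $t$. The six equations become, in the same order,
\begin{gather*}
3=2B-Z^2+O(t), \qquad 1=-2AX+O(t), \qquad 1=2R^2B+O(t),\\
2=2AL+O(t), \qquad 1=-B+R^2B+2AL-4AX+O(t), \\
0=Z-4AB+O(t).
\end{gather*}
At $t=0$ they are satisfied by
$$
(A,B,X,R,Z,L)=\left(\tfrac17,\ \tfrac72,\ -\tfrac72,\ \tfrac{1}{\sqrt7},\ 2,\ 7\right).
$$
Consider a vector in the kernel of the Jacobian at this point. By the second, third and fourth equations it
annihilates $AX$, $R^2B$ and $AL$. The fifth shows that it annihilates $B$, then the first that it annihilates $Z$,
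and the sixth that it annihilates $A$. It therefore annihilates $X$, $R$ and $L$ as well, and so it is zero.

The implicit function theorem now provides an analytic solution for $t$ near $0$. The signs of $a,b,c,r$ are read
off from the limit, and
$$
T_0=\eta+2a\varphi+R\psi=\frac{2A}{t}+O(1), \qquad T_1=t(2AB-Z)+O(t^2). \qedhere
$$
\end{proof}

\subsection{The compact quotient}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{reduction} and \ref{curve} give de Sitter solutions with one set of O6-planes and one set of
D6-branes. They are pairwise non-homothetic, since $\lambda/F_0^2=t^2$.

To identify $\g$, let $m=(s_0/s_1s_2s_3)^{1/2}$, which is real because $ab>0$, and put $\alpha^i_\pm=e^i\pm
ms_if^i$. It follows from (\ref{mc}) that
$$
d\alpha^i_\pm=\theta_is_i\,\alpha^j_\pm\wedge\alpha^k_\pm.
$$
The constants $\theta_is_i$ have signs $(-,-,+)$. Thus $\g\simeq\slg(2,\RR)\oplus\slg(2,\RR)$, and in each factor
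the third basis vector generates a rotation subgroup (see \cite[Section 4]{M}). The map $\sigma_0$ exchanges the
two factors. The map $\sigma_1$ exchanges them and applies $\operatorname{diag}(-1,-1,1)$ to each. This last matrix
is $\operatorname{Ad}(h)$, where $h\in\PSL(2,\RR)$ is a rotation of the hyperbolic plane by the angle $\pi$.

Let $\Gamma\subset\PSL(2,\RR)$ uniformize a closed surface of genus two. After conjugating $\Gamma$, we can assume
that $h$ is a lift of the hyperelliptic involution, so that $h$ normalizes $\Gamma$. Conjugation by $h$ then
induces an involution $\hat h$ of the closed $3$-manifold $S=\Gamma\backslash\PSL(2,\RR)$. All the left invariant
fields descend to $S\times S$, and so do the involutions:
$$
\sigma_0(y,z)=(z,y), \qquad \sigma_1(y,z)=(\hat hz,\hat hy).
$$
Their fixed point sets are the diagonal and the graph of $\hat h$. These are closed totally geodesic submanifolds,
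tangent to $W_0^\perp$ and $W_1^\perp$ respectively, and $H$ restricts to zero on both.
\end{proof}

\begin{remark}
For the reader who wishes to test the equations away from the limit, an approximate solution of
(\ref{r1})--(\ref{r6}) with $\eta=0.8$ is
\begin{gather*}
a\approx 1.001, \quad b\approx 0.269, \quad x\approx -0.0166, \quad r\approx 0.451, \quad \zeta\approx 0.482,\\
\lambda\approx 0.042, \quad T_0\approx 2.33, \quad T_1\approx -0.17.
\end{gather*}
\end{remark}

\begin{remark}\label{unstable}
Up to a positive constant, the four-dimensional scalar potential is $V=g_s^2U/\vol$, where
$U=-\scal+\frac12|H|^2+\frac12|F|^2-\sum T_I$. At a solution $U=\lambda$, by (\ref{mn}) and (\ref{dilaton}). In our
family
$$
-\scal=\tfrac12r^2(a^2+b^2)+(a-b)^2-4x(a+b)+x^2.
$$
Multiply $e^3$ and $g_s$ by $\mu$ and $f^3$ by $\mu^{-1}$, keeping the fluxes and the number of sources fixed. Then
$x,u$ are divided by $\mu$, the numbers $a,b,\eta,\zeta,|F|$ are multiplied by $\mu$, and the $T_I$ by $\mu^2$.
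Hence $V$ is proportional to $v_4\mu^4+v_2\mu^2+x^2+u^2$, where $v_2=-4x(a+b)>0$. Equation (\ref{r2}) gives
$v_4=-v_2/2$, and so $\mu=1$ is a strict maximum.
\end{remark}

\section{The dual Lie bracket}\label{dual}

From now on we consider an arbitrary de Sitter solution. By (\ref{mn}) some set has $T_I>0$. We label it by $I=0$,
and write
$$
\ag=W_0, \qquad \h=W_0^\perp, \qquad T'=\sum_{I\ne 0}T_I.
$$
For $I\ne 0$, let $Y_I$ be the span of the basis vectors lying in exactly one of $W_0,W_I$. We assume that the sets
are mutually supersymmetric, so that $\dim Y_I=4$.

\subsection{Construction}
What follows is an algebraic form of T-duality along the orientifold. In physical terms, the new bracket is the
$Q$-flux of J. Shelton, W. Taylor and B. Wecht \cite{STW}. We prove the properties we need.

Let $\{e_i\}$ and $\{f_\alpha\}$ be orthonormal bases of $\h$ and $\ag$. The letters $X$ and $Y$ will denote
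elements of $\h$ and $\ag$, respectively. By (O), $A_i=\ad e_i|_\ag$ maps $\ag$ into itself, and $\tr A_i=0$
because $d\nu_0=0$. We can write
$$
dX=\delta X+\pi_X, \qquad dY=-\sum e_i\wedge A_i^tY, \qquad H=\sum h_{f_\alpha}\wedge f_\alpha+H_0,
$$
where $\delta X,h_Y\in\Lambda^2\h$, $\pi_X\in\Lambda^2\ag$ and $H_0\in\Lambda^3\ag$.

The anticommutation relations between exterior and interior products are unchanged if $Y\wedge$ and $\iota_Y$ are
interchanged for all $Y$, and $\nu_0$ is annihilated by all the $\iota_X$ and $Y\wedge$. So there is an isometry
$\Phi$ of $\Lambda\g$ with $\Phi\nu_0=1$, which commutes with $X\wedge$ and $\iota_X$ and interchanges $Y\wedge$
with $\iota_Y$. It sends $\nu_I$ to a unit volume form $\vol_{Y_I}$ of $Y_I$, and (O) says that
$$
G:=\Phi F
$$
is a $3$-form. We write $d=\sum de_i\wedge\iota_{e_i}+\sum df_\alpha\wedge\iota_{f_\alpha}$ and use $\tr A_i=0$ to
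obtain
$$
\Phi(d-H\wedge)\Phi^{-1}=\partial+\iota_P, \qquad P:=\sum\pi_{e_i}\wedge e_i-H_0.
$$
Here $\iota_{x\wedge y\wedge z}=\iota_x\iota_y\iota_z$, and $\partial$ is the derivation of degree one given by
$$
\partial X=\delta X, \qquad \partial Y=\sum e_i\wedge A_iY-h_Y.
$$
Since $(d-H\wedge)^2=0$, a comparison of degrees gives $\partial^2=0$ and $\partial\iota_P+\iota_P\partial=0$. By
the first identity, $\partial$ is the differential of a new Lie bracket on the same Euclidean space, namely
$$
[X,X']'=[X,X']+H(X,X',\cdot), \qquad [e_i,Y]'=-A_i^tY, \qquad [Y,Y']'=0.
$$
We denote this Lie algebra by $\q$, and mark its adjoint maps and curvatures with a prime. It is unimodular, $\ag$
is an abelian ideal of it, and $P\in\Lambda^2\ag\wedge\q$. By taking the commutator of the second identity with
$\iota_x$, $x\in\q$, we see that {\it $P$ is invariant under $\ad'\q$}. The Bianchi identity (\ref{bianchi})
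implies
\begin{equation}\label{bianchiq}
T_0=|\la P,G\ra|, \qquad \partial G=\sum_{I\ne 0}T_I\vol_{Y_I}.
\end{equation}
In particular $P\ne 0$.

We will also need the bilinear form
\begin{equation}\label{defN}
N(x,y)=-2\la P,x\wedge\partial y\ra.
\end{equation}
It vanishes if $x$ or $y$ is in $\h$, and
$$
N(Y,Y')=2\sum\pi_{e_i}(Y,A_iY')=2\tr(\ad Y\ad Y'|_\h).
$$
As $\h$ is unimodular, this is symmetric in $Y,Y'$ and equals the Killing form of $\g$ on $\ag$.

\subsection{The Ricci equation}

\begin{proposition}\label{ricq}
If $\Delta=|P|^2-|G|^2$, then
\begin{gather}
2\ric'+P^2+N=G^2+\lambda\la\cdot,\cdot\ra-\sum_{I\ne 0}T_I\Pi_{Y_I}, \label{star}\\
\Delta+\tr N=(D+2)\lambda+2\scal', \qquad 2\Delta+\tr N=6\lambda-2T'. \label{scalars}
\end{gather}
\end{proposition}

\begin{proof}
We apply (\ref{ricci}) to both brackets. For $X\in\h$ we have $|dX|^2=|\partial X|^2+P^2(X,X)$,
$|\ad'X|^2=|\ad X|^2+H^2(X,X)$ and $\tr(\ad'X)^2=\tr(\ad X)^2$. Therefore
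$$
(2\ric'+P^2)(X,X)=(2\ric-H^2)(X,X).
$$
Since $F^2(X,X)=G^2(X,X)$, and $\Pi_{W_I}=\Pi_{Y_I}$ on $\h$, equation (\ref{einstein}) gives (\ref{star}) on $\h$.

For a unit vector $Y\in\ag$,
\begin{align*}
2\ric(Y,Y)&=\sum\left(|A_i^tY|^2-|A_iY|^2-|\iota_Y\pi_{e_i}|^2\right)-N(Y,Y),\\
2\ric'(Y,Y)&=\sum\left(|A_iY|^2-|A_i^tY|^2\right)+|h_Y|^2,
\end{align*}
and so $(2\ric'+P^2+N)(Y,Y)=(H^2-2\ric)(Y,Y)$. Moreover,
$$
F^2(Y,Y)=|Y\wedge G|^2=|F|^2-G^2(Y,Y), \qquad \Pi_{W_I}(Y,Y)=1-\Pi_{Y_I}(Y,Y)
$$
for $I\ne 0$. Thus (\ref{star}) on $\ag$ follows from (\ref{einstein}) and (\ref{mn}).

For the mixed entries,
$$
2\ric'(X,Y)=-\la\delta X,h_Y\ra-\sum H(X,e_i,A_i^tY), \qquad P^2(X,Y)=-\la\pi_X,\iota_YH_0\ra.
$$
The sum of these is $-\la H,d(X\wedge Y)\ra$. By (\ref{flux}) it equals $\la\iota_XF,Y\wedge F\ra=G^2(X,Y)$, and
the proof of (\ref{star}) is complete.

Formula (\ref{scalar}) gives $-2\scal+|H|^2=-2\scal'+|P|^2+\tr N$. Together with (\ref{dilaton}) and (\ref{mn}),
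this is the first equation in (\ref{scalars}). The second one is obtained by substituting the first in the trace of
(\ref{star}), which reads $2\scal'+3\Delta+\tr N=(10-D)\lambda-4T'$.
\end{proof}

The {\it support} of $P$ is the smallest subspace $\kg$ with $P\in\Lambda^3\kg$. It is an ideal of $\q$, since $P$
is invariant.

\begin{lemma}\label{support}
If $\kg+[\q,\q]'\ne\q$, then $T_I>0$ for some $I\ne 0$.
\end{lemma}

\begin{proof}
Let $x$ be a unit vector orthogonal to $\kg+[\q,\q]'$. Then $\partial x=0$ and $\iota_xP=0$. By (\ref{ricci}) and
(\ref{defN}), the left hand side of (\ref{star}) is non-positive at $(x,x)$, while $G^2(x,x)+\lambda>0$.
\end{proof}

\subsection{Traces over abelian ideals}
Given a subspace $\bg\subset\q$, let $P_k$ and $G_k$ be the components of $P$ and $G$ in
$\Lambda^k\bg\wedge\Lambda^{3-k}\bg^\perp$, and let $\tau_I$ be the trace of $\Pi_{Y_I}$ over $\bg$. We also put
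$$
\varrho=\sum_{i<j}\big|\operatorname{pr}_\bg[x_i,x_j]'\big|^2,
$$
where $\{x_i\}$ is an orthonormal basis of $\bg^\perp$. For $\bg=\ag$ the next identities are combinations of trace
equations of the kind used in \cite{AB, A1}. Our point is that $\bg$ can be chosen according to the bracket and the
fluxes.

\begin{proposition}\label{traces}
Let $\bg$ be an abelian ideal of $\q$ of dimension $m$, and assume that $P\in\Lambda^2\bg\wedge\q$ or
$[\q,\q]'\subset\bg$. Then
\begin{equation}\label{t1}
(6-m)\lambda+\sum_{I\ne 0}(\tau_I-2)T_I=-\varrho+\sum_k(k-2)\left(|G_k|^2-|P_k|^2\right).
\end{equation}
If $\bg$ is central and contains $[\q,\q]'$, then
\begin{equation}\label{t2}
(D+2-m)\lambda+\sum_{I\ne 0}\tau_IT_I=\sum_k(k-1)\left(|G_k|^2-|P_k|^2\right).
\end{equation}
\end{proposition}

\begin{proof}
For $y\perp\bg$ we have $\partial y\in\Lambda^2\bg^\perp$, and $\partial y=0$ if $[\q,\q]'\subset\bg$. Under either
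hypothesis $N(\cdot,y)=0$. By (\ref{abelian}), the trace of (\ref{star}) over $\bg$ is then
$$
\varrho+\sum_k k\left(|P_k|^2-|G_k|^2\right)+\tr N=m\lambda-\sum_{I\ne 0}\tau_IT_I.
$$
Subtracting the second equation in (\ref{scalars}) we get (\ref{t1}). If $\bg$ is central and contains $[\q,\q]'$,
then $\varrho=-2\scal'$ by (\ref{scalar}), and subtracting the first one we get (\ref{t2}).
\end{proof}

\section{Dimensions five and six}\label{fivesix}

In this section we prove Theorem \ref{high}. Suppose that a de Sitter solution exists.

\subsection{Dimension six}
Here $\dim\q=4$, so the support of $P$ is an ideal of codimension one, and it contains $[\q,\q]'$. By Lemma
\ref{support} there is a second set with $T_1>0$. Since $Y_1=\q$, we have $\sigma_0\sigma_1=-1$. By (O), this map
is an automorphism of $\g$ that preserves $H$. Hence $\g$ is abelian and $H=0$, which contradicts $P\ne 0$.

\subsection{Dimension five}
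Now $\dim\q=5$. There is at most one set $I\ne 0$, since for two of them exactly two basis vectors would lie in
only one of their transverse spaces. If this set exists, we label it by $I=1$, and let $w$ be the basis vector with
$Y_1=w^\perp$. Every closed $1$-form $\alpha$ on $\q$ satisfies $\alpha\wedge\partial G=-\partial(\alpha\wedge
G)=0$, by unimodularity. So (\ref{bianchiq}) shows that
$$
w\in[\q,\q]'.
$$
The $2$-form $\Omega=\iota_P\vol$ is non-zero and invariant. Thus $\Omega([x,y]',z)$ is skew-symmetric in $x,y$ and
symmetric in $y,z$, and hence it is zero. In other words,
$$
[\q,\q]'\subset\ker\Omega=\{x:x\wedge P=0\}.
$$

{\it Case 1: $\Omega$ has rank four.} The line $\bg=\ker\Omega$ contains $[\q,\q]'$, and it is central because $\q$
is unimodular. We have $P=P_1$, and $\tau_1=0$ if the second set exists. Equation (\ref{t2}) becomes
$6\lambda=-|G_0|^2$, a contradiction.

In the remaining cases $\Omega$ has rank two, and $P$ is a volume element of the three-dimensional ideal
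$\kg=\ker\Omega$. By Lemma \ref{support}, the second set exists and $T_1>0$. Since $P\in\Lambda^2\ag\wedge\q$, the
abelian ideal $\bg=\kg\cap\ag$ has dimension two or three, and $P\in\Lambda^2\bg\wedge\q$.

{\it Case 2: $\dim\bg=3$.} Then $w\in\bg$ and $\tau_1=2$, so (\ref{t1}) gives $3\lambda\leq|G_3|^2-|P|^2$. By
(\ref{bianchiq}),
$$
T_0=|P||G_3|>|P|^2.
$$
On the other hand, $P\in\Lambda^3\ag$ implies that $N=0$, so $\Delta=3\lambda-T_1$ by (\ref{scalars}). It follows
from (\ref{mn}) that $T_0=2\lambda+|G|^2-T_1=|P|^2-\lambda$, a contradiction.

{\it Case 3: $\dim\bg=2$.} The basis vector $w$ lies in $\h$ or in $\ag$. If $w\in\h$, then $\tau_1=2$ and
(\ref{t1}) gives $\lambda\leq 0$. So $w\in\bg$, $\tau_1=1$, and (\ref{t1}) reads
\begin{equation}\label{T1}
T_1=4\lambda+\varrho+|G_1|^2+2|G_0|^2.
\end{equation}
The orthogonal automorphism $\sigma_0\sigma_1$ of $\g$ preserves $\ag$ and $H$, so it is also an automorphism of
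$\q$. It fixes $w$ and equals $-1$ on $w^\perp$. Hence $[w^\perp,w^\perp]'\subset\RR w$, and $\q/\bg$ is abelian.

The maps $\ad'x|_\bg$, $x\in\bg^\perp$, are therefore commuting traceless endomorphisms of a plane, and they span a
space of dimension at most one. The condition $\iota_xG_2=0$ is also a single linear equation on $x\in\bg^\perp$.
As $\dim\bg^\perp=3$, there is a unit vector $x\in\bg^\perp$ with $\ad'x|_\bg=0$ and $\iota_xG_2=0$. It satisfies
$$
2\ric'(x,x)=-|\ad'x|^2\geq-\varrho, \qquad N(x,x)=0, \qquad G^2(x,x)\leq|G_0|^2+|G_1|^2.
$$
Equation (\ref{star}) at $(x,x)$ then gives $T_1\leq\lambda+\varrho+|G_1|^2+|G_0|^2$. This contradicts (\ref{T1}),
and Theorem \ref{high} is proved. \qed

\section{Parallel sources}\label{parallel}

We now prove Theorem \ref{par}. Consider a de Sitter solution with $D=4$ and a single set. Then $\dim\q=6$ and
$\partial G=0$. By (\ref{mn}) and (\ref{bianchiq}) we have $2\lambda\leq|P||G|-|G|^2\leq\Delta/2$, and so
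(\ref{scalars}) gives $\tr N\leq-2\lambda$. In particular $N\ne 0$, and $\q$ is not abelian. The following is
immediate from Proposition \ref{traces}.

\begin{corollary}\label{crit}
There is no abelian ideal $\bg\ne\q$ with either of the following properties:
\begin{itemize}
\item[(i)] $P\in\Lambda^2\bg\wedge\q$ and $G|_\bg=0$;
\item[(ii)] $\bg$ is central, $[\q,\q]'\subset\bg$, $P\in\bg\wedge\Lambda^2\q$ and $G(\bg,\bg,\cdot)=0$.
\end{itemize}
\end{corollary}

Taking $\bg=\ag$ in (i), we get $\dim\ag\geq 3$. Hence $\h\simeq\q/\ag$ is either solvable or simple of dimension
three.

\subsection{The non-solvable case}
Suppose that $\h$ is simple, so that $p=6$. Since $N\ne 0$, the ideal $[\ag,\ag]$ of $\h$ is not zero. The bracket
$\Lambda^2\ag\to\h$ of $\g$ is then an isomorphism of $\h$-modules, and $\ag$ is the adjoint module. The Killing
form of $\g$ is non-degenerate on $\h$, where it is twice that of $\h$. It is also non-degenerate on the
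irreducible module $\ag$, where it equals $N\ne 0$. These two subspaces are orthogonal for the Killing form, so
$\g$ is semisimple. The semisimple Lie algebras of dimension six are the three listed in Theorem \ref{par}.

\subsection{The solvable case}
It remains to show that $\q$ cannot be solvable. If it is, then by Lemma \ref{support} the quotient $\q/\kg$ is
both solvable and perfect, so the support of $P$ is all of $\q$.

Let $\Ac=\RR[K]$ be the algebra attached to $P$ in Lemma \ref{hitchin}. The maps $\ad'x$ are traceless and
annihilate $P$, so they commute with $K$. Thus $\q$ is a Lie algebra over $\Ac$, free of rank three. Since $P$
factors through $\Lambda^3_\Ac\q^*$, its invariance means that $P(\tau\alpha,\beta,\gamma)=0$ for all
$\alpha,\beta,\gamma$, where $\tau=\tr_\Ac\ad'x$. As $P$ has full support, $\tau=0$.

As in \cite[Section 4]{M}, the bracket is then the cross product followed by a symmetric matrix over $\Ac$. Over
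$\CC$, $\RR[\epsilon]/(\epsilon^2)$ and $\RR\times\RR$, such a matrix can be diagonalized by a congruence. So there
is an $\Ac$-basis with
$$
[x_2,x_3]'=n_1x_1, \qquad [x_3,x_1]'=n_2x_2, \qquad [x_1,x_2]'=n_3x_3, \qquad n_i\in\Ac.
$$
The $n_i$ are not all zero, and by solvability one of them vanishes in each residue field of $\Ac$. After
reordering the basis (in each factor separately if $\Ac=\RR\times\RR$), we are in one of five cases. In each of
them we exhibit an ideal forbidden by Corollary \ref{crit}. The required condition on $P$ always follows from the
last assertion of Lemma \ref{hitchin}.

We will use twice the following remark. If $\bg$ is a four-dimensional abelian ideal containing $[\q,\q]'$, then
$\partial G=0$ shows that $G|_\bg$ is invariant under $\q$. By unimodularity, $G|_\bg=\iota_v\vol_\bg$ for some
$v\in\bg$ in the center of $\q$.

{\it Case 1: $n_1,n_2$ are units and $n_3=0$.} Let $\bg=\Ac x_1+\Ac x_2$. Since $\ad'x_3$ is invertible on $\bg$,
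the remark gives $G|_\bg=0$, and (i) holds.

{\it Case 2: $n_1=n_2=0$ and $n_3$ is a unit.} Let $\bg=\Ac x_3\simeq\Ac$. Choose a real linear form $\ell$ on
$\Ac$ such that $(s,s')\mapsto\ell(ss')$ is non-degenerate, and a basis $z,z'$ of $\bg$ with $\ell(z)=0$,
$\ell(z')=1$. Then $\omega=\ell([\cdot,\cdot]')$ is a symplectic form on the four-dimensional space $\q/\bg$. The
equation $\iota_z\partial G=0$ says that $\omega\wedge G(z,z',\cdot)=0$. Hence $G(z,z',\cdot)=0$, and (ii) holds.

{\it Case 3: $\Ac=\RR[\epsilon]/(\epsilon^2)$ and $n_3$ is a non-zero real multiple of $\epsilon$.} The only
non-zero bracket among $x_1,x_2,\epsilon x_1,\epsilon x_2$ is $[x_1,x_2]'$. Evaluating $\partial G$ on these four
vectors we obtain $G(\epsilon x_3,\epsilon x_1,\epsilon x_2)=0$. So (i) holds for $\bg=\epsilon\q$.

In the last two cases $\Ac=\RR\times\RR$, and $\q=\q_1\oplus\q_2$ is a sum of three-dimensional ideals.

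{\it Case 4: $\q_1$ is not nilpotent and $\q_2$ is nilpotent.} The derived algebra $V_1$ of $\q_1$ is an abelian
plane on which some element of $\q_1$ acts invertibly. Let $v_1,v_2$ be a basis of it. From $\partial
G(v_1,v_2,\q_2,\q_2)=0$ we see that the linear form $G(v_1,v_2,\cdot)$ vanishes on $[\q_2,\q_2]'$. It therefore
vanishes on a plane $V_2\subset\q_2$ containing $[\q_2,\q_2]'$. Then $\bg=V_1\oplus V_2$ is an abelian ideal. The
vector $v$ of the remark lies in $V_2$, and it is zero because $G(v_1,v_2,V_2)=0$. So (i) holds.

{\it Case 5: $\q_1$ is the Heisenberg algebra and $\q_2$ is abelian.} Let $y_1,y_2$ and $z=[y_1,y_2]'$ be a basis
of $\q_1$. From $\partial G(y_1,y_2,\q_2,\q_2)=0$ we get $G(z,\q_2,\q_2)=0$. As $\dim\q_2=3$, there is a non-zero
$z'\in\q_2$ with $G(z,z',y_1)=G(z,z',y_2)=0$. Then (ii) holds for $\bg=\RR z\oplus\RR z'$.

This completes the proof of Theorem \ref{par}. \qed

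\section{Appendix}\label{app}

We collect here the known facts on curvature and on trivectors that were used above.

The Ricci tensor of a unimodular metric Lie algebra is (see \cite[7.38]{Be})
\begin{equation}\label{ricci}
2\ric(x,y)=\la dx,dy\ra-\tr\big((\ad x)^t\ad y\big)-\tr(\ad x\ad y).
\end{equation}
For $x=y$, the last two terms add up to $-\frac12|\ad x+(\ad x)^t|^2$. Summing over an orthonormal basis $\{y_i\}$
we obtain
\begin{equation}\label{scalar}
-2\scal=\sum_{i<j}|[y_i,y_j]|^2+\sum_i\tr(\ad y_i)^2.
\end{equation}
Let $\bg$ be an abelian ideal, and let $\{z_l\}$ and $\{x_i\}$ be orthonormal bases of $\bg$ and $\bg^\perp$. Then
$(\ad z_l)^2=0$, and the terms $|[x_i,z_l]|^2$ cancel between $\sum|dz_l|^2$ and $\sum|\ad z_l|^2$. Therefore
\begin{equation}\label{abelian}
2\sum_l\ric(z_l,z_l)=\sum_{i<j}\big|\operatorname{pr}_\bg[x_i,x_j]\big|^2.
\end{equation}

Now let $E$ be a six-dimensional real vector space with a volume element, and let $P\in\Lambda^3E$. N. Hitchin
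\cite{H} attaches to $P$ the endomorphism $K$ of $E^*\simeq\Lambda^5E$ given by $K\alpha=\iota_\alpha P\wedge P$.
It acts on $E$ by transposition, and it commutes with every traceless endomorphism that annihilates $P$.

\begin{lemma}\label{hitchin}
Assume that the support of $P$ is $E$. Then $\Ac=\RR[K]$ is isomorphic to $\RR\times\RR$, $\CC$ or
$\RR[\epsilon]/(\epsilon^2)$, the $\Ac$-module $E$ is free of rank three, and
$$
P(K\alpha,\beta,\gamma)=P(\alpha,K\beta,\gamma), \qquad \alpha,\beta,\gamma\in E^*.
$$
Moreover, $P\in\bg\wedge\Lambda^2E$ if $\bg$ is a free submodule of rank one, and $P\in\Lambda^2\bg\wedge E$ if
$\bg$ is a free submodule of rank two or $\bg=\epsilon E$.
\end{lemma}

\begin{proof}
The trivectors with support $E$ form three $\mathrm{GL}(E)$-orbits (see the appendix of \cite{Br}). They are
represented by
$$
x_1\wedge y_2\wedge y_3+y_1\wedge x_2\wedge y_3+y_1\wedge y_2\wedge x_3+\kappa\,x_1\wedge x_2\wedge x_3, \qquad
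\kappa=1,-1,0.
$$
For these, a non-zero multiple of $K$ is given by $x_i\mapsto y_i\mapsto\kappa x_i$, and the first assertions are
checked directly. It follows that $P$ vanishes whenever two of its arguments lie in a cyclic submodule
$\Ac\alpha$, or in $\epsilon E^*$. The annihilator of $\bg$ is of the form $\Ac\alpha+\Ac\beta$, $\Ac\alpha$ or
$\epsilon E^*$ in the three respective cases, and this gives the last assertion.
\end{proof}

\begin{thebibliography}{FPRW}

\bibitem[A1]{A1} D. Andriot, {\it New constraints on classical de Sitter: flirting with the swampland},
arXiv:1807.09698.

\bibitem[A2]{A2} D. Andriot, {\it Open problems on classical de Sitter solutions}, arXiv:1902.10093.

\bibitem[A3]{A3} D. Andriot, {\it Dark energy from string theory: an introductory review}, arXiv:2603.25797.

\bibitem[AB]{AB} D. Andriot, J. Bl\aa b\"ack, {\it Refining the boundaries of the classical de Sitter landscape},
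arXiv:1609.00385.

\bibitem[AH]{AH} D. Andriot, L. Horer, {\it (Quasi-) de Sitter solutions across dimensions and the TCC bound},
arXiv:2208.14462.

\bibitem[AHM]{AHM} D. Andriot, L. Horer, P. Marconnet, {\it Charting the landscape of (anti-) de Sitter and
Minkowski solutions of 10d supergravities}, arXiv:2201.04152.

\bibitem[Be]{Be} A. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[Br]{Br} R. Bryant, {\it On the geometry of almost complex $6$-manifolds}, Asian J. Math. {\bf 10} (2006),
561--605.

\bibitem[CK+]{CK} C. Caviezel, P. Koerber, S. K\"ors, D. L\"ust, T. Wrase, M. Zagermann, {\it On the cosmology of
type IIA compactifications on SU(3)-structure manifolds}, arXiv:0812.3551.

\bibitem[DH+]{DH} U. Danielsson, S. Haque, P. Koerber, G. Shiu, T. Van Riet, T. Wrase, {\it De Sitter hunting in a
classical landscape}, arXiv:1103.4858.

\bibitem[DKV]{DKV} U. Danielsson, P. Koerber, T. Van Riet, {\it Universal de Sitter solutions at tree-level},
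arXiv:1003.3590.

\bibitem[FPRW]{FPRW} R. Flauger, S. Paban, D. Robbins, T. Wrase, {\it Searching for slow-roll moduli inflation in
massive type IIA supergravity with metric fluxes}, arXiv:0812.3886.

\bibitem[H]{H} N. Hitchin, {\it The geometry of three-forms in six dimensions}, J. Differential Geom. {\bf 55}
(2000), 547--576.

\bibitem[J]{J} D. Junghans, {\it Tachyons in classical de Sitter vacua}, arXiv:1603.08939.

\bibitem[L]{L} J. Lauret, {\it Geometric structures on nilpotent Lie groups: on their classification and a
distinguished compatible metric}, arXiv preprint, 2002.

\bibitem[MN]{MN} J. Maldacena, C. Nu\~nez, {\it Supergravity description of field theories on curved manifolds and
a no go theorem}, arXiv:hep-th/0007018.

\bibitem[M]{M} J. Milnor, {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. {\bf 21} (1976),
293--329.

\bibitem[STW]{STW} J. Shelton, W. Taylor, B. Wecht, {\it Nongeometric flux compactifications},
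arXiv:hep-th/0508133.

\bibitem[V]{V} T. Van Riet, {\it On classical de Sitter solutions in higher dimensions}, arXiv:1111.3154.

\end{thebibliography}

\end{document}
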